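\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Tc}{T_{\mathrm{count}}}
\newcommand{\Tm}{T_{\mathrm{mask}}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{\underline{#1}}\par\medskip\noindent}
\allowdisplaybreaks

\begin{document}
\title{Optimal Non-Adaptive Group Testing with General\\ False Negative and False Positive Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In group testing, $k$ defective items among $n$ are to be identified using pooled tests. We study non-adaptive testing when the estimate may have $a$ false negatives and $b$ false positives, with $a$ and $b$ scaling freely. For $k=\Theta(n^\theta)$, we determine the optimal number of tests to within a factor $1+o(1)$ for all non-degenerate $(a,b)$, with a decoder running in time $O(n\log^2n)$ and a strong converse for arbitrary designs. The cases $b=0$ and $a=0$ answer the two questions on one-sided recovery left open by McMorrow and Scarlett. The same threshold holds whenever $\log\frac nk=\omega(\sqrt{\log n})$, and for all growing $k=o(n)$ if $a=0$. We also show that this range cannot be extended in general: when $\log\frac nk=o(\sqrt{\log n})$, no scheme operating at the counting bound can reliably find almost all defectives without false positives.
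\end{abstract}

\section{Introduction}

In group testing, an unknown set $S\subseteq[n]=\{1,\dots,n\}$ of $k$ defective items is to be found using pooled tests, each of which is positive exactly when its pool meets $S$. The problem goes back to Dorfman's work on blood screening \cite{dorf}, and its later uses in biology, communication and data science are surveyed in \cite{survey}. The central question is how small the number of tests $T$ can be.

The answer depends on what is demanded of the estimate $\hat S$. Three criteria are relevant here:
\begin{itemize}
\item \emph{Exact recovery} asks for $\hat S=S$.
\item \emph{One-sided approximate recovery} asks for a large subset of $S$, or a small superset of $S$.
\item \emph{Two-sided approximate recovery} tolerates some errors of each kind.
\end{itemize}
We treat all three at once by giving each kind of error its own budget. Throughout, the tests are noiseless and non-adaptive, and a vanishing probability of failure is allowed.

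\subsection{Problem Setup}

The set $S$ is uniform over the size-$k$ subsets of $[n]$, and $k$ is known. A \emph{design} is a matrix $\mathsf X\in\{0,1\}^{T\times n}$, with $\mathsf X_{ti}=1$ when item $i$ is in test $t$. The outcomes are $Y_t=\bigvee_{i\in S}\mathsf X_{ti}$, and a \emph{decoder} computes $\hat S$ from $\mathsf X$ and $\mathbf Y$. Both the design and the decoder may be randomized.

\begin{definition}
For integers $0\le a<k$ and $b\ge0$, possibly depending on $n$, the error probability is
\[
\Pe=\bP\big(|S\setminus\hat S|>a\ \text{ or }\ |\hat S\setminus S|>b\big).
\]
\end{definition}

\begin{definition}
The \emph{rate} of a scheme is $\frac1T\log_2\binom nk$. A rate $R$ is \emph{achievable} if some sequence of schemes has $\Pe\to0$ and rate at least $R-o(1)$. The \emph{optimal rate} is the supremum of the achievable rates.
\end{definition}

McMorrow and Scarlett \cite{MS} studied two special cases:
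\begin{itemize}
\item SUBSET, with parameter $\eta^-$, is the case $(a,b)=(\lfloor\eta^-k\rfloor,0)$.
\item SUPERSET, with parameter $\eta^+$, is the case $(a,b)=(0,\lfloor\eta^+k\rfloor)$.
\end{itemize}
They prescribe the size of $\hat S$ exactly. This makes no difference, since an estimate can be trimmed or padded.

\subsection{Prior Work}

{\bf Exact recovery.} The counting bound limits the rate to $1$. For $k=\Theta(n^\theta)$ with $\theta\in(0,1)$, Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{coja} showed that the optimal rate is
\[
\zeta(\theta)=\min\Big\{1,\frac{1-\theta}{\theta}\log2\Big\}.
\]
They attained it in polynomial time with a spatially coupled design and a decoder called SPIV. Bay, Price and Scarlett \cite{bay} found the optimal number of tests for all $k\le n/2$. Both converses count items that are masked by other defectives, using a correlation inequality as in \cite{mezard,aldridge}.

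Two simple decoders will also play a role. COMP \cite{chan} returns the items that lie in no negative test, and never has false negatives. Definite Defectives (DD) \cite{dd} returns those items that are the only such item in some test, and never has false positives. Their performance with near-constant column weights is analyzed in \cite{JAS}. Less is known about their limits over \emph{all} designs. For instance, D'yachkov et al.\ \cite{dyachkov} ask whether the counting bound can be improved for almost disjunctive codes, which are the designs on which COMP succeeds.

{\bf Approximate recovery.} When $a=b=\alpha k$ for a constant $\alpha$, the optimal rate is $\frac1{1-\alpha}$ \cite{SC16,truong}. Scarlett and Cevher \cite{SC17} gave a counting bound for decoders that output a long list. Bshouty and Haddad-Zaknoon \cite{bshouty} showed that the number of tests needed to find $g$ of the $k$ defectives has order $g\log\frac nk$.

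\subsection{Known Rates for One-Sided Recovery}

To our knowledge, the best existing results for SUBSET and SUPERSET are the following.

\begin{theorem}[McMorrow and Scarlett \cite{MS}]\label{thm:MS}
Let $k=\Theta(n^\theta)$ with $\theta\in(0,1)$, and let $R_0=\max\{\zeta(\theta),\log2\}$.
\begin{enumerate}
\item[(i)] The rate $R_0$ is achievable for SUBSET if $\eta^-=\Omega((\frac kn)^\lambda)$ with $\lambda<1$, and for SUPERSET if $\eta^+=k^{-o(1)}$.
\item[(ii)] The rate $1$ is achievable for SUBSET, in exponential time, if $\eta^-=\Omega((\frac kn)^\lambda)$ with $\lambda<\frac12$.
\item[(iii)] No rate above $R_0$ is achievable for SUPERSET if $\eta^+=k^{o(1)}$, or if $\frac{\log2}{1+\log2}<\theta<\frac12$ and $\eta^+=O(n/k^2)$.
\end{enumerate}
\end{theorem}

They pose two questions. The first is whether (ii) can be attained in polynomial time, and they point to spatial coupling as a possible route. The second is to find the best ranges of $\eta^-$ and $\eta^+$, and they suggest that (ii) may extend to $\lambda<\log2$.

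\subsection{Contributions}

\begin{itemize}
\item We give a near-linear-time algorithm and a matching strong converse for general $(a,b)$. For $k=\Theta(n^\theta)$, these answer both questions above, and give the optimal rate for every polynomial scaling of $\eta^-$ and $\eta^+$.
\item The converse holds for all growing $k=o(n)$. The algorithm matches it whenever $a=0$ or $\log\frac nk=\omega(\sqrt{\log n})$.
\item We show that the rate-$1$ result for SUBSET is false when $\log\frac nk=o(\sqrt{\log n})$. As part of the proof, we show that DD cannot attain the counting bound on any design.
\end{itemize}

\subsection{Notation}

Logarithms and entropies are in base $e$ unless a base is shown, and $h(x)=-x\log x-(1-x)\log(1-x)$. We write w.h.p.\ for ``with probability $1-o(1)$''. A \emph{$p$-random} set contains each item independently with probability $p$. Symbols introduced within the proof of a theorem are local to that proof.

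\section{Main Results}

Let $g=k-a$ be the number of defectives that must be found, and define
\begin{equation}
\Gamma=\frac nk\cdot\frac g{g+b},\qquad \mu=\min\Big\{\frac k{a+1},\frac n{b+1}\Big\}.
\end{equation}
Thus $\Gamma$ is the required proportion of defectives in $\hat S$ divided by their proportion in the population. Our threshold is
\begin{equation}\label{eq:Tstar}
T^*=\min\big\{n,\max\{\Tc,\Tm\}\big\},\qquad \Tc=g\log_2\Gamma,\qquad \Tm=\frac{k\log\mu}{\log^22}.
\end{equation}
We call the parameters \emph{non-degenerate} if $g\to\infty$ and $\Gamma\to\infty$. This implies $k\to\infty$ and $k+b=o(n)$, and is equivalent to these two conditions when $a\le(1-\Omega(1))k$.

\begin{theorem}\label{thm:ach}
Suppose that the parameters are non-degenerate and that
\begin{equation}\label{eq:cond}
\log\frac g{b+1}\le o\big(\log^2(\Gamma\mu)\big).
\end{equation}
Then for any fixed $\epsilon>0$, there is a randomized design with at most $(1+\epsilon)T^*$ tests and a decoder with runtime $O(n\log^2n)$ such that $\Pe\to0$.

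Condition \eqref{eq:cond} holds automatically if $a=0$. It also holds if $\log\frac nk=\omega(\sqrt{\log n})$, and in particular if $k=\Theta(n^\theta)$ with $\theta\in(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Suppose that the parameters are non-degenerate, and fix $\epsilon\in(0,1)$. If $T\le(1-\epsilon)T^*$, then $\Pe\to1$ for every design and decoder.
\end{theorem}

Setting $a=b=0$ recovers the threshold of \cite{coja,bay}. The one-sided cases read as follows.

\begin{corollary}\label{cor}
Let $k=\Theta(n^\theta)$ with $\theta\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\eta^-\to0$ and $\eta^-=(\frac kn)^{\lambda+o(1)}$ with $\lambda\ge0$, then the optimal rate for SUBSET is
\[
R^-=\max\Big\{\zeta(\theta),\ \frac{\log2}{\max\{\lambda,\log2\}}\Big\}.
\]
\item[(ii)] If $\eta^+=(\frac nk)^{\lambda+o(1)}$ with $\lambda\in(-\infty,1)$, then the optimal rate for SUPERSET is
\[
R^+=\min\Big\{\frac1{1-\max\{\lambda,0\}},\ \max\Big\{\frac{1-\theta}\theta,\frac1{1-\lambda}\Big\}\log2\Big\}.
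\]
\end{enumerate}
In both cases, every smaller rate is attained with runtime $O(n\log^2n)$, and every larger rate forces $\Pe\to1$.
\end{corollary}

\begin{remark}{\em (Discussion on $\eta^-,\eta^+$)}
When $\zeta(\theta)<1$, SUBSET has rate $1$ if and only if $\lambda\le\log2$. The range suggested in \cite{MS} is therefore attainable and best possible. For SUPERSET, the optimal rate can exceed those of both exact recovery and COMP. For example, $\theta=\frac14$ and $\lambda=\frac12$ give $R^+=2$, whereas exact recovery gives $1$ and the standard COMP scheme gives $2\log2$.
\end{remark}

One would like to remove \eqref{eq:cond} and have $T^*$ be the threshold for all $k=o(n)$. Our last result shows that this is impossible.

\begin{theorem}\label{thm:dense}
Suppose that $k\to\infty$, $k=o(n)$ and $T\le(1+o(1))k\log_2\frac nk$. Then the following hold for every design.
\begin{enumerate}
\item[(i)] The expected number of defectives missed by DD is $\Omega(k)$.
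\item[(ii)] If $a=o(k)$ and $\log\frac k{b+1}\big/\log^2\frac nk\to+\infty$, then $\Pe\not\to0$ for every decoder.
\end{enumerate}
\end{theorem}

\begin{remark}{\em (Discussion on the Sparsity)}
Consider SUBSET with $\eta^-\to0$ and $\eta^-\ge(\frac kn)^{\log2}$, so that $T^*=(1+o(1))k\log_2\frac nk$. If $\log\frac nk=\omega(\sqrt{\log n})$, the optimal rate is $1$. If $\log\frac nk=o(\sqrt{\log n})$, it is strictly below $1$, since otherwise a diagonal sequence of schemes would contradict Theorem \ref{thm:dense}. We do not determine its value in the latter regime.
\end{remark}

The intuition for these results is as follows:
\begin{itemize}
\item Each of the $g$ required defectives takes about $\log_2\Gamma$ bits to locate, which gives $\Tc$.
\item Roughly a fraction $\rho=\exp(-\frac Tk\log^22)$ of the items, or more, have no influence on the outcomes. The decoder can reject them and incur $k\rho$ false negatives, or accept them and incur $n\rho$ false positives. This forces $\rho\lesssim1/\mu$, which gives $\Tm$.
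\item To fool our decoder, a non-defective must meet unresolved defectives in $\Omega(\log(\Gamma\mu))$ tests. Each such coincidence has probability $(\Gamma\mu)^{-\Omega(1)}$, which explains the square in \eqref{eq:cond}.
\end{itemize}

\section{Proofs}

The standard inequalities that we use are collected in Appendix \ref{app:ineq}. Where a proof splits into cases that may alternate with $n$, each case is treated along its own subsequence.

\subsection{Proof of Theorem \ref{thm:ach} (Achievability)}

\hd{Preliminaries and Roadmap}
Most of the work goes into the following lemma, which concerns $N$ items of which about $K$ are defective.

\begin{lemma}\label{lem:core}
For each $\xi>0$ there is a $\delta>0$ with the following property. Let $K\to\infty$, $N/K\to\infty$ and $\Lambda\ge\log\frac NK$. There is a design on $[N]$ with i.i.d.\ columns and at most $(1+\xi)\frac{K\Lambda}{\log2}$ tests, and a decoder with runtime $O(N\Lambda\log K)$ that treats the items symmetrically, such that for any fixed $S\subseteq[N]$ with $|S|=(1+o(1))K$, we have w.h.p.
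\begin{equation}\label{eq:core}
|S\setminus\hat S|\le K2^{-(1+\delta)\Lambda},\qquad |\hat S\setminus S|\le Ke^{-\delta\Lambda^2}.
\end{equation}
\end{lemma}

The design and decoder are a simplified form of the spatial coupling scheme and SPIV decoder of \cite{coja}. The use of expansion to correct errors iteratively also appears there, and goes back to expander codes \cite{sipser}. The new ingredient is an analysis below the exact recovery threshold, where the errors never die out. We proceed in four steps:
\begin{enumerate}
\item We show that a small set of errors can strongly affect only a smaller set of items.
\item We show that a first pass over the items makes $o(K)$ errors.
\item For each non-defective $z$, we show that the clean-up rounds confine the other errors to a small set that is \emph{independent of the column of $z$}. This gives Lemma \ref{lem:core}.
\item We reduce general budgets $(a,b)$ to Lemma \ref{lem:core} or to COMP.
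\end{enumerate}

{\bf Constants.} Choose $\gamma\in(0,\frac18)$ with $\frac{1+\gamma}{1-4\gamma}<1+\xi$. For an integer $s$ and $r\in[s]$, let $w_r=-\log(1-2^{-r/s})$. Substituting $y=2^{-x}$ gives
\[
\int_0^12^{x-1}\log\frac1{1-2^{-x}}\,dx=\frac1{2\log2}\int_{1/2}^1\frac{-\log(1-y)}{y^2}\,dy=\frac1{2\log2}\Big[-\frac{h(y)}y\Big]_{1/2}^1=1.
\]
By Fatou's lemma, we can therefore fix $s$ such that
\begin{equation}\label{eq:s}
\frac1s\sum_{r=1}^s2^{r/s-1}w_r\ge1-\frac\gamma2.
\end{equation}
Next, fix $0<\delta\le\min\{\gamma/2,\gamma/w_1\}$ small enough that
\begin{equation}\label{eq:delta}
(1-4\delta)\log2-h(4\delta)\ge(1-3\gamma)\log2.
\end{equation}

{\bf Design.} Set
\[
J=\Big\lceil\frac s\gamma\Big\rceil,\qquad d=\Big\lceil\frac\Lambda{(1-4\gamma)s}\Big\rceil,\qquad L=sd,\qquad m=\Big\lceil\frac{sK}{J\log2}\Big\rceil.
\]
The tests form $J+s-1$ \emph{compartments}, each consisting of $d$ \emph{layers} of $m$ tests. Each item independently picks a uniformly random \emph{block} $j\in[J]$. It then joins one uniformly random test in each layer of compartments $j,\dots,j+s-1$, so it is in $L$ tests in total. For large $K$, the number of tests is $(J+s-1)dm\le(1+\xi)\frac{K\Lambda}{\log2}$. We will use the relations
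\begin{equation}\label{eq:rel}
m\ge K/J,\qquad N\le Ke^\Lambda,\qquad (1-3\gamma)L\ge(1+\gamma)\Lambda,\qquad L=O(\Lambda).
\end{equation}

{\bf Decoder.} For $A\subseteq[N]$ and an item $i$ in block $j$, define
\begin{align*}
W_i(A)&=\sum_{r=1}^sw_r\cdot\#\{\text{tests of $i$ in compartment $j+r-1$ containing no item of $A$ from blocks $1,\dots,j-1$}\},\\
\sigma_i(A)&=\#\{\text{positive tests of $i$ containing no item of }A\setminus\{i\}\}.
\end{align*}
The decoder is Algorithm \ref{alg}. The first pass and each clean-up round take time $O(NL)$.

\begin{algorithm}[ht]
\caption{Decoder for Lemma \ref{lem:core}}\label{alg}
\begin{algorithmic}[1]
\STATE Set $A_0=\emptyset$ and $\tau^*=\lceil\log K\rceil+1$.
\FOR{$j=1,\dots,J$}
\STATE Add to $A_0$ each item $i$ of block $j$ that is in no negative test and has $W_i(A_0)\ge(1-2\gamma)L$.
\ENDFOR
\FOR{$\tau=1,\dots,\tau^*$}
\STATE Set $A_\tau=\{i\in[N]:\sigma_i(A_{\tau-1})\ge2\delta L\}$.
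\ENDFOR
\RETURN $\hat S=A_{\tau^*}$
\end{algorithmic}
\end{algorithm}

\hd{Detailed Proof}
W.h.p., every block contains $(1+o(1))K/J$ defectives. We condition on an assignment of blocks with this property, after which all placements are independent. If a block uses a given layer, then a given test in that layer avoids the block's defectives with probability
\begin{equation}\label{eq:avoid}
(1-1/m)^{(1+o(1))K/J}=2^{-1/s}+o(1).
\end{equation}

For $A\subseteq[N]$, let $\partial A$ be the set of items $i$ such that at least $\delta L$ tests of $i$ contain an item of $A\setminus\{i\}$. Note that $\partial A$ is increasing in $A$.

\begin{lemma}\label{lem:exp}
There is a constant $\kappa>0$ such that w.h.p., $|\partial A|\le|A|/3$ for all $A$ with $|A|\le\kappa K$.
\end{lemma}
\begin{proof}
Fix a set $C$ of $u\le2\kappa K$ items and reveal its $Lu$ placements one at a time. Call a placement a \emph{repeat} if its test already contains an item of $C$. Each placement is a repeat with conditional probability at most $u/m\le2\kappa J$. By \eqref{eq:rel} we have $N\le Jme^L$, so the probability that some non-empty $C$ with $|C|\le2\kappa K$ has at least $\delta L|C|/8$ repeats is at most
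\[
\sum_{1\le u\le2\kappa K}\Big[\frac{eN}u\,2^L\Big(\frac um\Big)^{\delta L/8}\Big]^u\le\sum_{u\ge1}\Big[eJ(2e)^L(2\kappa J)^{\delta L/8-1}\Big]^u.
\]
This is $o(1)$ for a small enough constant $\kappa$, since $L\to\infty$.

Now suppose that $|A|\le\kappa K$ and $|\partial A|>|A|/3$. Then $A\ne\emptyset$, and we can choose $D\subseteq\partial A$ with $|A|/3<|D|\le|A|$. Let $C=A\cup D$, so that $|C|\le2\kappa K$ and $|C|<4|D|$. At least $\delta L|D|$ placements of $C$ fall in tests holding two or more items of $C$, and at least half of the placements in such tests are repeats. Hence $C$ has more than $\delta L|C|/8$ repeats, which w.h.p.\ does not occur.
\end{proof}

\begin{lemma}\label{lem:first}
After the first pass, w.h.p.\ $|A_0\triangle S|=o(K)$.
\end{lemma}
\begin{proof}
Call a defective \emph{bad} if $W_i(S)<(1-\gamma)L$. Call a non-defective \emph{bad} if it is in no negative test and $W_i(S)\ge(1-3\gamma)L$. Let $\mathcal B$ be the set of bad items.

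Consider an item $i$ in block $j$ and one of its tests in compartment $j+r-1$. This compartment is used by at most $s-r$ blocks before $j$, and by at most $r$ blocks from $j$ onward. Let $\alpha$ be the probability that the test has no defective from blocks before $j$. By \eqref{eq:avoid}, $\alpha\ge2^{r/s-1}-o(1)$. Thus $W_i(S)$ is a sum of $L$ independent bounded terms, and its mean is at least $(1-\frac\gamma2-o(1))L$ by \eqref{eq:s}. By Chebyshev's inequality, a defective is bad with probability $o(1)$.

Now let $i$ be non-defective. Independently of the earlier blocks, the test contains a defective from block $j$ onward with some probability $\alpha'\le1-2^{-r/s}+o(1)=e^{-w_r}+o(1)$. If $X\in\{0,w_r\}$ is the contribution of the test to $W_i(S)$, then
\[
\bE\big[e^X\one\{\text{the test is positive}\}\big]=1-\alpha+\alpha\alpha'e^{w_r}\le1+o(1).
\]
Multiplying over the $L$ independent layers and applying Markov's inequality, we see that $i$ is bad with probability at most $e^{-(1-3\gamma-o(1))L}$. By \eqref{eq:rel}, this is $o(K/N)$. Hence $\bE|\mathcal B|=o(K)$, and $|\mathcal B|=o(K)$ w.h.p.

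Let $E_j$ be the set of items in blocks $1,\dots,j$ that the first pass misclassifies. If such an item $i$ is not bad, then $|W_i(A_0)-W_i(S)|\ge\gamma L$. A test contributes at most $w_1$ to this difference, and contributes only if it contains a misclassified item from an earlier block. Since $\gamma/w_1\ge\delta$, it follows that $E_j\subseteq\mathcal B\cup\partial E_{j-1}$. By Lemma \ref{lem:exp} and induction from $E_0=\emptyset$, we get $|E_j|\le\frac32|\mathcal B|$ for all $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Let $\mathcal W=\{i\in S:\sigma_i(S)<4\delta L\}$. By \eqref{eq:avoid}, each test of a defective contains another defective with probability at most $\frac12+o(1)$, independently across layers. So by \eqref{eq:delta} and \eqref{eq:rel},
\[
\bE|\mathcal W|\le|S|\,e^{Lh(4\delta)}\big(\tfrac12+o(1)\big)^{(1-4\delta)L}\le K2^{-(1+\gamma-o(1))\Lambda}.
\]
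Let $\mathcal G$ be the event that $\frac32|\mathcal W|\le K2^{-(1+\delta)\Lambda}$ and that the conclusions of Lemmas \ref{lem:exp} and \ref{lem:first} hold. Since $\delta\le\gamma/2$, this event holds w.h.p.

For each non-defective $z$, start from $F=\mathcal W$ and repeatedly replace $F$ by $\mathcal W\cup(\partial F\setminus\{z\})$. The sets increase to a limit $F_z$, which has three properties:
\begin{itemize}
\item $\mathcal W\subseteq F_z$ and $\partial F_z\subseteq F_z\cup\{z\}$.
\item $F_z$ is determined by the columns of the items other than $z$.
\item On $\mathcal G$, we have $|F_z|\le\frac32|\mathcal W|$, by Lemma \ref{lem:exp} and induction.
\end{itemize}

Assume that $\mathcal G$ holds, and let $D_\tau=(A_\tau\triangle S)\setminus(F_z\cup\{z\})$. An item $i\in D_{\tau+1}$ is either a non-defective, with $\sigma_i(S)=0$, or a defective with $\sigma_i(S)\ge4\delta L$. In both cases $|\sigma_i(A_\tau)-\sigma_i(S)|\ge2\delta L$, so at least $2\delta L$ tests of $i$ contain an item of $(A_\tau\triangle S)\setminus\{i\}$. Fewer than $\delta L$ of them meet $F_z$, because $i\notin\partial F_z$. Therefore
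\[
D_{\tau+1}\subseteq\partial(D_\tau\cup\{z\}).
\]
Since $|D_0|=o(K)$, Lemma \ref{lem:exp} gives $|D_{\tau+1}|\le(|D_\tau|+1)/3$ for all $\tau$, and hence $|D_\tau|\le\frac12+3^{-\tau}K$. For large $K$, this forces $D_{\tau^*-1}=D_{\tau^*}=\emptyset$. So on $\mathcal G$,
\begin{equation}\label{eq:confine}
(S\setminus A_{\tau^*-1})\cup(S\setminus A_{\tau^*})\subseteq F_z\qquad\text{for every }z\notin S.
\end{equation}
This proves the first bound in \eqref{eq:core}.

For the second bound, let $\mathcal E_z$ be the event that $|F_z|\le K2^{-\Lambda}$ and at least $2\delta L$ tests of $z$ meet $F_z$. A positive test counted by $\sigma_z(A_{\tau^*-1})$ contains an item of $S\setminus A_{\tau^*-1}$. So on $\mathcal G$, \eqref{eq:confine} shows that $z\in\hat S$ implies $\mathcal E_z$. We bound $\bP(\mathcal E_z)$ without conditioning on $\mathcal G$. Given all other columns, $F_z$ is fixed, and each test of $z$ meets it independently with probability at most $|F_z|/m$. Thus
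\[
\sum_{z\notin S}\bP(\mathcal E_z)\le N2^L\big(J2^{-\Lambda}\big)^{2\delta L}\le K\exp\big(-2\delta\Lambda^2\log2+O(\Lambda)\big).
\]
As $2\log2>1$, this is $o(Ke^{-\delta\Lambda^2})$, and Markov's inequality completes the proof.
\end{proof}

\hd{Putting it All Together}
If $T^*=n$, we test the items individually. Otherwise $T^*=\max\{\Tc,\Tm\}$, and there are two cases.

{\bf Case 1: $\mu=\frac n{b+1}$.} Here $\mu\to\infty$, and we use the standard analysis of COMP \cite{JAS,MS}. Take $L=\lceil(1+\frac\epsilon2)\log_2\mu\rceil$ layers of $m=\lceil k/\log2\rceil+1$ tests, and place each item in one uniformly random test per layer. Then $Lm\le(1+\epsilon)\Tm$ for large $n$. COMP has no false negatives. Since $(1-1/m)^k\ge e^{-k/(m-1)}\ge\frac12$, its expected number of false positives is at most $n2^{-L}\le(b+1)\mu^{-\epsilon/2}$. By Markov's inequality, $\Pe\to0$.

{\bf Case 2: $\mu=\frac k{a+1}$.} We first discard surplus items, as in \cite{truong}, and then merge the remaining items into bundles. Fix $\xi\in(0,1)$ with $(1+\xi)^2<1+\epsilon$, and set
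\[
K=\min\{k,(1+\xi)g\},\qquad n_0=\Big\lceil\frac{Kn}k\Big\rceil,\qquad v=\max\Big\{1,\Big\lfloor\frac b{2K}\Big\rfloor\Big\},\qquad N=\Big\lceil\frac{n_0}v\Big\rceil.
\]
Retain the first $n_0$ items and split them into $N$ bundles of size at most $v$. Each bundle is tested as a single item, which is defective if any of its members is. Since $g\le K\le2g$, we have $v=\Theta(\frac{g+b}g)$ and $N/K=\Theta(\Gamma)$. Apply Lemma \ref{lem:core} to the bundles with
\[
\Lambda=\max\Big\{\log\frac NK,\ \log_2\mu\Big\}=\Theta\big(\log(\Gamma\mu)\big),
\]
and return the union of the selected bundles. The runtime is $O(n\log^2n)$. Because $K\le(1+\xi)g$ and $K\le k$, the number of tests is at most $(1+\xi)^2(1+o(1))T^*\le(1+\epsilon)T^*$.

The number of retained defectives is hypergeometric with mean in $[K,K+1]$, so it is $(1+o(1))K$ w.h.p. The expected number of pairs of defectives sharing a bundle is at most $n_0v(k/n)^2=O(K/\Gamma)=o(K)$. Hence, w.h.p., there are also $(1+o(1))K$ defective bundles. Condition on such an $S$, and let $\mathcal H$ be the event that \eqref{eq:core} holds for the bundles. Then $\bP(\mathcal H)\to1$, and it remains to check the two budgets.
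\begin{itemize}
\item \emph{False negatives.} By symmetry, the probability that $\mathcal H$ holds and a given defective bundle is missed is at most $(1+o(1))2^{-(1+\delta)\Lambda}=o(1/\mu)$. The expected number of retained defectives missed on $\mathcal H$ is therefore $o(K/\mu)$. If $K=k$, then no item was discarded and this expectation is $o(a+1)$, so w.h.p.\ at most $a$ defectives are missed. If $K=(1+\xi)g$, then w.h.p.\ at least $(1-o(1))K\ge g$ defectives are found.
\item \emph{False positives.} Suppose that $\mathcal H$ holds. If $v\ge2$, then at most $2K$ bundles are selected, and they contain at most $2Kv\le b$ items. If $v=1$, then the number of false positives is at most $2ge^{-\delta\Lambda^2}$, which is less than $b+1$ by \eqref{eq:cond}.
\end{itemize}

Finally, we verify the sufficient conditions for \eqref{eq:cond}. If $a=0$, then $\frac g{b+1}\le\mu$, and $\log\mu=o(\log^2(\Gamma\mu))$. Suppose instead that $\log\frac nk=\omega(\sqrt{\log n})$. If $b\ge g$, the left side of \eqref{eq:cond} is negative. If $b<g$, then $\Gamma\mu\ge\frac n{2k}$, so $\log^2(\Gamma\mu)=\omega(\log n)$. \qed

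\subsection{Proof of Theorem \ref{thm:conv} (Converse)}

It suffices to consider deterministic designs and decoders, since we may fix the most favorable value of any randomness.

\hd{Case 1: $T^*\le\Tc$}
This is a counting argument in the style of \cite{SC17}. A successful estimate with more than $g+b$ items stays successful when cut down to any $g+b$ of them, so assume that $|\hat S|\le g+b$. A fixed set of at most $g+b$ items contains $g$ or more defectives with probability at most $\binom{g+b}g(k/n)^g\le(e/\Gamma)^g$. There are at most $2^T$ possible estimates, so
\[
1-\Pe\le2^T(e/\Gamma)^g\le(e\Gamma^{-\epsilon})^g\to0.
\]

\hd{Case 2: $T^*>\Tc$}
Here $\Tm>\Tc$ and $T^*=\min\{n,\Tm\}$. Since $a<k/\mu$, we have $g\ge k(1-\frac1\mu)\ge\frac k\mu\log\mu$. Then $\Tm>\Tc$ gives $\mu>\log2\cdot\log\Gamma$, so $\mu\to\infty$.

For $S_0\subseteq[n]$, let $M(S_0)$ be the set of items outside $S_0$ all of whose tests meet $S_0$. The next lemma shows that this set is large. The pruning and first-moment steps follow \cite{mezard,aldridge,coja,bay}. For concentration, \cite{coja,bay} pass to a sparse family of independently masked items. We instead bound the variance of the full count, which works for every growth rate of $\mu$.

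\begin{lemma}\label{lem:mask}
Fix $\epsilon'\in(0,1)$. Let $p\to0$ and $\mu\to\infty$ with $\mu\le2np$, and let $S_0$ be $p$-random. If
\[
T\le(1-\epsilon')\min\Big\{n,\frac{np\log\mu}{\log^22}\Big\},
\]
then w.h.p.\ $|M(S_0)|\ge n\mu^{-1+\epsilon'/2}$.
\end{lemma}
\begin{proof}
Write $u=\log\mu$ and $q=1-p$, and note that $T\le3npu$. Call a test \emph{large} if it has more than $u^2/p$ items. As $xe^{-x}$ decreases for $x\ge1$, the expected number of items lying in a large test disjoint from $S_0$ is at most
\begin{equation}\label{eq:large}
T\cdot\frac{u^2}pe^{-u^2}\le3nu^3e^{-u^2}=o(n/\mu).
\end{equation}

{\bf Pruning.} Delete the large tests. The other tests have total size at most $3nu^3$. Delete the items that lie in more than $u^4$ of them, which leaves $n_1\ge n(1-3/u)\ge T$ items. Then, as long as some test has at most one remaining item, delete that test together with its item, if any. Suppose that this last step deletes $r$ items, and that $n'$ items and $T'$ tests survive. Then
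\[
n'\ge n_1-T\ge\frac{\epsilon'n}2,\qquad\frac{T'}{n'}\le\frac{T-r}{n_1-r}\le\frac T{n_1}.
\]
Every surviving test $t$ has $c_t\ge2$ surviving items. Moreover, every test of a surviving item either survives or is large.

For a surviving item $i$, let $I_i$ indicate that each surviving test of $i$ contains a surviving item of $S_0\setminus\{i\}$. Let $Z=\sum_iI_i$.

{\bf Mean.} Harris' inequality gives $\bE I_i\ge\prod_{t\ni i}(1-q^{c_t-1})$. For $c\ge2$ and $x=q^{c-1}$, we have $1-x\ge p$, and so
\[
-c\log(1-x)=\frac{\log x\cdot\log(1-x)}{\log(1/q)}-\log(1-x)\le\frac{\log^22}p+\log\frac1p=\frac{\log^22+o(1)}p.
\]
By the AM--GM inequality,
\begin{equation}\label{eq:mean}
\bE Z\ge n'\exp\Big(\frac1{n'}\sum_tc_t\log(1-q^{c_t-1})\Big)\ge n\mu^{-1+\epsilon'-o(1)}.
\end{equation}

{\bf Variance.} Regard $Z$ as a function of $S_0$, and let $\Delta_j=Z(S_0\cup\{j\})-Z(S_0\setminus\{j\})$. The bounds on item degrees and test sizes give $0\le\Delta_j\le u^6/p$. If $I_i=1$, then removing $j\in S_0$ changes $I_i$ only when $j$ is the sole surviving item of $S_0\setminus\{i\}$ in a surviving test of $i$. There are at most $u^4$ such $j$, so $\sum_{j\in S_0}\Delta_j\le u^4Z$. Since $\Delta_j$ is independent of whether $j\in S_0$, the Efron--Stein inequality gives
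\[
\mathrm{Var}(Z)\le p\sum_j\bE\Delta_j^2=\bE\sum_{j\in S_0}\Delta_j^2\le\frac{u^{10}}p\,\bE Z.
\]
By \eqref{eq:mean} and $\mu\le2np$, we get $\mathrm{Var}(Z)/(\bE Z)^2\le\mu^{-\epsilon'+o(1)}\to0$. Hence $Z\ge\frac12\bE Z$ w.h.p.

An item with $I_i=1$ belongs to $M(S_0)$ unless it lies in $S_0$ or in a large test disjoint from $S_0$. By \eqref{eq:large}, the expected number of these exceptions is at most $p\,\bE Z+o(n/\mu)=o(\bE Z)$. So $|M(S_0)|\ge\frac14\bE Z$ w.h.p., and the lemma follows from \eqref{eq:mean}.
\end{proof}

Let $S_0$ be $p$-random with $p=(1-\frac\epsilon2)\frac kn$. If $|S_0|\le k$, form $S$ by adding $k-|S_0|$ uniformly random further items; otherwise draw $S$ afresh. Then $S$ is uniform. Lemma \ref{lem:mask} applies with $\epsilon'=\epsilon/2$, so w.h.p.\ the set $M=M(S_0)$ satisfies
\[
|S_0|\le(1-\tfrac\epsilon4)k,\qquad|M|\ge n\mu^{-1+\epsilon/4}.
\]
Condition on such an $S_0$. The count $X=|S\cap M|$ is hypergeometric, with
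\[
\tfrac\epsilon4(a+1)\mu^{\epsilon/4}\le\tfrac{\epsilon k}{4n}|M|\le\bE X\le\tfrac kn|M|.
\]
Thus w.h.p.\ $2(a+1)\le X\le\frac{2k}n|M|$.

Now condition also on $S\setminus M$. This fixes $X$. It also fixes $\mathbf Y$ and $\hat S$, because every test that meets $M$ is already positive. On the other hand, $S\cap M$ remains a uniformly random size-$X$ subset of $M$. Success requires both $|\hat S\cap M|\le X+b$ and $|\hat S\cap S\cap M|\ge X-a\ge X/2$. By Markov's inequality and $b\le n/\mu$, the conditional probability of success is at most
\[
\frac{2(X+b)}{|M|}\le\frac{4k}n+2\mu^{-\epsilon/4}\to0.
\]
Hence $\Pe\to1$. \qed

\subsection{Proof of Corollary \ref{cor}}

Write $\ell=\log\frac nk$, so that $\log k=(\frac\theta{1-\theta}+o(1))\ell$ and $\log\binom nk=(1+o(1))k\ell$. In both parts, $g=(1-o(1))k$, the parameters are non-degenerate, and $T^*=o(n)$. By Theorems \ref{thm:ach} and \ref{thm:conv}, the optimal rate is the limit of
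\[
\frac{\ell}{\max\{\log\Gamma,\ \log_2\mu\}}.
\]
For SUBSET, $\log\Gamma=\ell$ and $\log\mu=(\min\{\lambda,\frac\theta{1-\theta}\}+o(1))\ell$. For SUPERSET, $\log\Gamma=(1-\max\{\lambda,0\}+o(1))\ell$ and $\log\mu=(\min\{1-\lambda,\frac\theta{1-\theta}\}+o(1))\ell$. Substitution gives $R^-$ and $R^+$. \qed

\subsection{Proof of Theorem \ref{thm:dense} (Converse in the Near-Linear Regime)}

\hd{Preliminaries and Roadmap}
We again take the design and decoder to be deterministic. Write $\ell=\log\frac nk$, and add empty tests so that $T\log2=(1+o(1))k\ell$. We identify an outcome vector with its set of positive tests. For any set $y$ of tests, let $\PD(y)$ be the set of items all of whose tests are in $y$. Let $\DD(y)$ be the set of items that are the only member of $\PD(y)$ in some test, and note that $|\DD(y)|\le T$.

We first use a switching argument to show that a decoder with very few false positives finds little more than DD does. This reduces part (ii) to part (i), which we then prove by an entropy argument.

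\hd{Reduction to DD}
\begin{lemma}\label{lem:switch}
For $k\le n/2$, any design, any decoder and any integer $G\ge1$,
\[
\bE\Big[\big|(\hat S\cap S)\setminus\DD(\mathbf Y)\big|\cdot\one\{|\hat S\setminus S|\le b\}\Big]\le\frac{2T}G+(b+1)\Big(\frac{4n}k\Big)^G.
\]
\end{lemma}
\begin{proof}
Call a test \emph{light} if it has at most two items of $S$. At most $2T/G$ defectives lie in more than $G$ light tests. It remains to count the pairs $(S,i)$ for which $|\hat S\setminus S|\le b$, $i\in(\hat S\cap S)\setminus\DD(\mathbf Y)$, and $i$ lies in at most $G$ light tests.

For such a pair, each test whose only defective is $i$ contains an item of $\PD(\mathbf Y)\setminus S$. Fix a minimal set $F\subseteq\PD(\mathbf Y)\setminus S$ meeting all of these tests, so that $|F|\le G$. Map the pair to $S'=(S\setminus\{i\})\cup F$. The set $S'$ produces the same outcomes as $S$, and therefore determines $\hat S$.

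Given $S'$, the item $i$ lies in $\hat S\setminus S'$, which has at most $b+1$ elements. Given $S'$ and $i$, consider the items that are the only member of $S'$ in some test of $i$. Any such test is light for $S$, so there are at most $G$ of these items. By minimality, they include all of $F$. Hence at most $(b+1)2^G$ pairs map to each $S'$.

Finally, $k-1\le|S'|\le k+G-1$, so there are at most $(G+1)(n/k)^G\binom nk$ possible sets $S'$. Dividing by $\binom nk$ and using $G+1\le2^G$ proves the lemma.
\end{proof}

Under the assumptions of part (ii), let $\phi=\log\frac k{b+1}$ and $G=\lceil\sqrt\phi\rceil$. The bound in Lemma \ref{lem:switch} becomes $O(k\ell/\sqrt\phi)+ke^{-\phi+O(\ell\sqrt\phi)}=o(k)$. If $\Pe\to0$, then $\bE|S\setminus\DD(\mathbf Y)|\le a+k\Pe+o(k)=o(k)$. Thus (i) implies (ii).

\hd{DD Cannot Attain the Counting Bound}
Suppose, contrary to (i), that $\bE|S\setminus\DD(\mathbf Y)|=o(k)$ along a subsequence. Fix a small constant $\epsilon>0$ and let $p=(k-k^{2/3})/n$. Let $A_1$ be $\epsilon p$-random, and let $A_2$ be an independent $(1-\epsilon)p$-random set. Let $Z$, $U$ and $V=Z\cup U$ be the sets of tests that meet $A_1$, $A_2$ and $A_1\cup A_2$, respectively.

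\begin{lemma}\label{lem:mono}
Let $(A,O)$ be one of $(A_1,Z)$, $(A_2,U)$ and $(A_1\cup A_2,V)$. Then $H(A\mid V')=o(T)$, uniformly over all random sets $V'$ with $O\subseteq V'\subseteq V$.
\end{lemma}
\begin{proof}
Generate $S$ by extending $A_1\cup A_2$ uniformly to size $k$, drawing it afresh if $|A_1\cup A_2|>k$. The latter event has probability $o(1)$, and contributes $o(k)$ to $\bE|A|$ by the Cauchy--Schwarz inequality. Outside it, $A\subseteq\PD(V')\subseteq\PD(\mathbf Y)$, which implies $A\cap\DD(\mathbf Y)\subseteq\DD(V')$. Hence $\bE|A\setminus\DD(V')|=o(k)$.

Given $V'$, the set $A\cap\DD(V')$ is a subset of a known list of at most $T$ items, and has mean size at most $k=o(T)$. Therefore $H(A\mid V')\le Th(k/T)+nh(o(k)/n)=o(T)$.
\end{proof}

Taking $V'=O$ shows that $H(O)=H(A)-o(T)$. So, up to $o(T)$, the entropies of $Z$, $U$ and $V$ are $\epsilon T\log2$, $(1-\epsilon)T\log2$ and $T\log2$. By subadditivity of $H(V)$, all but $o(T)$ tests satisfy $\bP(t\in V)=\frac12+o(1)$. These tests have $(\log2+o(1))/p$ items, so they satisfy $\bP(t\in Z)=1-2^{-\epsilon}+o(1)$.

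Discard the other tests, and let $T$ now count those that remain. This changes each entropy by $o(T)$. Lemma \ref{lem:mono} remains valid, since we can extend $V'$ by $V$ on the discarded tests at an entropy cost of $o(T)$. For small $\epsilon$ and large $n$, we obtain the following properties:
\begin{itemize}
\item[(P1)] $Z$ and $U$ are independent, $V=Z\cup U$, and $0.6\epsilon\le\bP(t\in Z)\le\epsilon$ for all $t$.
\item[(P2)] $H(Z)\le0.7\epsilon T$, $\ H(U)\ge(\log2-\epsilon)T$, and $H(V)\ge T\log2-o(T)$.
\item[(P3)] $H(Z\mid V')=o(T)$ whenever $Z\subseteq V'\subseteq V$, and $H(U\mid V')=o(T)$ whenever $U\subseteq V'\subseteq V$.
\end{itemize}

\begin{lemma}\label{lem:ent}
If $\epsilon$ is a sufficiently small constant, then no sequence of random sets $Z,U\subseteq[T]$ with $T\to\infty$ satisfies \emph{(P1)--(P3)}.
\end{lemma}

We prove Lemma \ref{lem:ent} in Appendix \ref{app:ent}. It gives the required contradiction, and so proves Theorem \ref{thm:dense}. \qed

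\section{Conclusion}

We have shown that \eqref{eq:Tstar} is the optimal number of non-adaptive tests for general false negative and false positive budgets, over a range of sparsities that includes every $k=\Theta(n^\theta)$, and that it is attained in near-linear time. This settles the computational question for SUBSET and the dependence of both one-sided problems on their parameters.

When \eqref{eq:cond} fails, $T^*$ is still a lower bound, but Theorem \ref{thm:dense} shows that it need not be tight. That theorem gives no explicit gap, and shows only that $\Pe$ does not vanish. We expect that the optimal SUBSET rate for $\log\frac nk=o(\sqrt{\log n})$ and slowly vanishing $\eta^-$ is $\log2$, but we have not proved this. By Lemma \ref{lem:switch}, the question amounts to finding the best design for DD.

\appendices
\section{Concentration and Entropy Inequalities}\label{app:ineq}

We use the following standard facts; see \cite{BLM} for the named inequalities.
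\begin{itemize}
\item The variance of a binomial or hypergeometric variable is at most its mean.
\item (Harris) Increasing events $\mathcal E_1,\dots,\mathcal E_r$ for a $p$-random set satisfy $\bP(\bigcap_i\mathcal E_i)\ge\prod_i\bP(\mathcal E_i)$.
\item (Efron--Stein) If $A$ is $p$-random, then $\mathrm{Var}f(A)\le p(1-p)\sum_j\bE\big[(f(A\cup\{j\})-f(A\setminus\{j\}))^2\big]$.
\item For $x\le\frac12$, a random subset of $[N]$ with mean size at most $xN$ has entropy at most $Nh(x)$. In particular, $\sum_{j\le xN}\binom Nj\le e^{Nh(x)}$.
\item (Pinsker) For $x\in[0,1]$, we have $\log2-h(x)\ge2(x-\frac12)^2$.
\item We have $\log x\cdot\log(1-x)\le\log^22$ on $(0,1)$, and $h(x)\ge2x\log2$ on $[0,\frac12]$.
\end{itemize}

\section{Proof of Lemma \ref{lem:ent}}\label{app:ent}

The plan is to find a sparse set $B$ of tests on which $Z$ has constant density. We then show that $V$ has almost full entropy on $B$, although it is biased toward positive outcomes there.

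Write $Z_t=\one\{t\in Z\}$ and $Z_E=(Z_t)_{t\in E}$, and likewise for $U$ and $V$. Independently of $(Z,U)$, draw a partition $\Pi=(E_0,E_1,E_2)$ of $[T]$ by assigning the tests independently to the three parts with probabilities $\frac12$, $\sqrt\epsilon$ and $\frac12-\sqrt\epsilon$. All entropies and conditional probabilities below are also conditioned on $\Pi$. Constants in $O(\cdot)$ are absolute, and $T$ is large enough for $o(T)$ terms to be absorbed into $O(\epsilon^{5/4}T)$. Define
\[
P_t=\bP\big(Z_t=1\mid U_{E_0\setminus\{t\}},V_{E_0\setminus\{t\}}\big),\qquad\pi_t=\bP\big(U_t=0\mid U_{(E_0\cup E_2)\setminus\{t\}}\big),\qquad\Delta_t=\log2-h(\pi_t).
\]
None of these depends on the part containing $t$. As $Z$ and $U$ are independent, conditioning on all of $U$ leaves $P_t$ unchanged. In particular, $\bE[P_t\mid U,\Pi]=\bP(Z_t=1)\le\epsilon$.

{\bf Step 1: The bits of $U$ are nearly unpredictable.} We have
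\[
H(U)=H(U_{E_0\cup E_2})+H(U_{E_1}\mid U_{E_0\cup E_2})\le T\log2-\bE\sum_{t\in E_1}\Delta_t=T\log2-\sqrt\epsilon\sum_t\bE\Delta_t.
\]
Then (P2), Pinsker's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:unpred}
\sum_t\bE\Delta_t\le\sqrt\epsilon\,T,\qquad\sum_t\bE\big|\pi_t-\tfrac12\big|\le\epsilon^{1/4}T.
\end{equation}
Suppose that each $f_t\ge0$ is a function of $(\Pi,Z,U_{E_0\setminus\{t\}})$ with $\bE[f_t\mid U,\Pi]\le c$. Then $\bE[f_t\one\{U_t=0\}]=\bE[f_t\pi_t]$, so \eqref{eq:unpred} implies
\begin{equation}\label{eq:half}
\Big|\sum_t\bE\big[f_t\one\{U_t=0\}\big]-\frac12\sum_t\bE f_t\Big|\le c\,\epsilon^{1/4}T.
\end{equation}

{\bf Step 2: The set $B$.} By the chain rule and the fact that conditioning reduces entropy,
\[
0.7\epsilon T\ge H(Z)\ge H(V_{E_0}\mid U)\ge\bE\sum_{t\in E_0}h(P_t)\one\{U_t=0\}=\frac12\sum_t\bE\big[h(P_t)\one\{U_t=0\}\big].
\]
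Apply \eqref{eq:half} with $f_t=h(P_t)$, for which $c=h(\epsilon)$ is valid by concavity. For small $\epsilon$, this gives
\begin{equation}\label{eq:hP}
\sum_t\bE h(P_t)\le2.8\epsilon T+2h(\epsilon)\epsilon^{1/4}T\le3\epsilon T.
\end{equation}
Let $\nu=e^{-10}$, and define
\[
B=\{t\in E_2:P_t\ge\nu\},\qquad\beta=\bE|B|,\qquad\beta_1=\bE|B\cap Z|=\bE\sum_{t\in B}P_t.
\]
The set $B$ is determined by $(\Pi,U_{E_0},V_{E_0})$. Since $h(x)\ge10x$ for $x<\nu$, \eqref{eq:hP} and (P1) give $\sum_t\bE[P_t\one\{P_t\ge\nu\}]\ge0.3\epsilon T$. Therefore
\begin{equation}\label{eq:beta}
\beta\ge\beta_1\ge0.1\epsilon T,\qquad\beta_1\ge\nu\beta.
\end{equation}
By Markov's inequality, $\bP(t\in B\mid U,\Pi)\le\epsilon/\nu$. Applying \eqref{eq:half} to the indicators of $B\cap Z$ and $B\setminus Z$, and using \eqref{eq:unpred}, we obtain
\begin{equation}\label{eq:counts}
\bE|(B\cap Z)\setminus U|=\frac{\beta_1}2+O(\epsilon^{5/4}T),\qquad\bE|B\setminus V|=\frac{\beta-\beta_1}2+O(\epsilon^{5/4}T),\qquad\bE\sum_{t\in B}\Delta_t=O(\epsilon^{3/2}T).
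\end{equation}

{\bf Step 3: $Z$ retains entropy on $B$.} Let $C=(U,B,V_{[T]\setminus B})$. For $t\in B\setminus U$, put
\[
Q_t=\bP(V_t=1\mid C,V_1,\dots,V_{t-1}),\qquad\bar Q_t=\min\{Q_t,\tfrac12\}.
\]
Form $V'$ from $V$ by keeping each $t\in(B\cap V)\setminus U$ with probability $\bar Q_t/Q_t$, using independent coins, and keeping all other elements of $V$. Then $U\subseteq V'\subseteq V$, so (P3) and (P2) give
\[
H(U)+H(V'\mid U)\le H(V')+o(T)\le T\log2+o(T)\le H(U)+H(V\mid U)+o(T).
\]
Since $V'$ and $V$ agree outside $B$, and in particular on $E_0$, each of $(U,V)$ and $(U,V')$ determines $C$. Subtracting $H(C)$ from both sides gives $H(V'\mid C)\le H(V\mid C)+o(T)$.

Given $C$ and the first $t-1$ coordinates of both $V$ and $V'$, the bit $V'_t$ has mean $\bar Q_t$. The chain rule therefore gives
\begin{equation}\label{eq:thin}
\bE\sum_{t\in B\setminus U}h(\bar Q_t)\le H(V'\mid C)\le H(V\mid C)+o(T)=\bE\sum_{t\in B\setminus U}h(Q_t)+o(T).
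\end{equation}
By Pinsker's inequality, $h(\bar Q_t)-h(Q_t)\ge2(Q_t-\bar Q_t)^2$. Hence $\bE\sum_{t\in B\setminus U}(Q_t-\bar Q_t)=o(T)$. Using $h(\bar Q_t)\ge2\bar Q_t\log2$ in \eqref{eq:thin}, and then \eqref{eq:counts}, we find that
\begin{equation}\label{eq:ZC}
H(Z\mid C)\ge H(V\mid C)\ge2\log2\cdot\bE|(B\cap Z)\setminus U|-o(T)\ge\beta_1\log2-O(\epsilon^{5/4}T).
\end{equation}

{\bf Step 4: The contradiction.} Let $F=[T]\setminus(B\cup E_1)$, which contains $E_0$, and let $C'=(B,Z_{E_1},U_F,V_F)$. Then $C'$ is a function of $(C,Z_{E_1})$, and by \eqref{eq:hP},
\[
H(Z_{E_1}\mid C)\le\bE\sum_{t\in E_1}h(P_t)\le3\epsilon^{3/2}T.
\]
So the final lower bound in \eqref{eq:ZC} also holds for $H(Z\mid C')$. The pair $(C',V_B)$ determines the set that agrees with $Z$ on $E_1$ and with $V$ elsewhere. This set lies between $Z$ and $V$, so $H(Z\mid C',V_B)=o(T)$ by (P3). Hence
\begin{equation}\label{eq:info}
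I(Z;V_B\mid C')\ge\beta_1\log2-O(\epsilon^{5/4}T).
\end{equation}

Next, $V$ agrees with $U$ on $B\setminus Z$. Once $(\Pi,Z,U_{E_0})$ is given, the sets $B$ and $F$ are fixed subsets of $E_0\cup E_2$. Applying the chain rule, and conditioning each $U_t$ on all of $U_{(E_0\cup E_2)\setminus\{t\}}$, we get
\begin{equation}\label{eq:noise}
H(V_B\mid Z,C')=H(U_{B\setminus Z}\mid Z,B,U_F)\ge\bE\sum_{t\in B\setminus Z}h(\pi_t)\ge(\beta-\beta_1)\log2-O(\epsilon^{3/2}T),
\end{equation}
where the last step uses \eqref{eq:counts}. Adding \eqref{eq:info} and \eqref{eq:noise}, and using $\beta\ge0.1\epsilon T$, gives
\[
H(V_B\mid C')\ge\beta\big(\log2-O(\epsilon^{1/4})\big).
\]
On the other hand, subadditivity and the concavity of $h$, followed by \eqref{eq:beta} and \eqref{eq:counts}, give
\[
H(V_B\mid C')\le\beta\,h\Big(\frac{\bE|B\setminus V|}\beta\Big)\le\beta\,h\Big(\frac{1-\nu}2+O(\epsilon^{1/4})\Big).
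\]
Since $\nu>0$ is an absolute constant, these two bounds are incompatible for small $\epsilon$. \qed

\end{document}
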